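\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\bf Exact Realization of Prescribed Invariant Densities and Autocorrelation Functions by One-Dimensional Chaotic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the invariant density and the entire autocorrelation function of a continuous, piecewise monotone chaotic map can be prescribed together and exactly. The autocovariance of any stationary process with the given density is attained at all nonzero lags, after multiplication by an arbitrary factor $0<\theta<1$. For the uniform density the number of branches needed has the exact order $(1-\theta)^{-1/2}$. Complete unimodal maps attain every positive definite sequence, with a small amplitude that depends only on the density.
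\end{abstract}

\section{Introduction}

A chaotic map of an interval is among the simplest deterministic models of a fluctuating signal. The data usually available for such a signal are its distribution and its autocorrelation function. This leads to the inverse problem of finding a map which reproduces both.

If only the density is prescribed, one speaks of the inverse Frobenius-Perron problem. Its solutions are the conjugates of the maps preserving Lebesgue measure \cite{GT,FHL}, and the complete unimodal ones were parametrized explicitly in \cite{PSD}. The combined problem is harder, since a conjugation changes the autocorrelation function. Diakonos, Pingel and Schmelcher \cite{DPS} treated it by a Monte-Carlo search among complete unimodal maps. They fitted five lags, with mean relative errors between $2.2\%$ and $129\%$. Whether an exact solution exists, and what happens at later lags, was left open.

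Analytical constructions have mostly used piecewise linear Markov maps \cite{BD,RSHN,MW}. The most general one known to us is due to McDonald, van Wyk and Cilliers \cite{MWC}. It yields a piecewise constant density together with a rational power spectrum having prescribed distinct poles. Analytic circle maps with explicit transfer operator spectra were found in \cite{SBJ}. These constructions control finitely many spectral parameters, and the decay they produce is exponential. We know of no earlier result that prescribes a general density together with a general infinite sequence of correlations.

The present letter gives such a result. There is an obvious necessary condition: the data must belong to some stationary stochastic process. We show that this condition is also sufficient, once the correlations at nonzero lags are multiplied by a factor $\theta<1$, which may be as close to one as we like. The number of branches depends only on $\theta$ and the density, and for the uniform density we find its exact order of growth. With two branches, the class considered in \cite{DPS}, every shape of the autocorrelation function is still attained exactly, provided the amplitude is small.

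Section 2 represents maps with a given density by measures on symbol sequences. In section 3 we obtain the required measures from a fixed point argument. Section 4 determines which correlations are attainable, treats examples and bounds the number of branches.

\section{Complete maps with a given invariant density}

Let $\rho$ be a probability density on $[0,1]$ such that $\mu(x)=\int_0^x\rho$ is strictly increasing. No further regularity is assumed. We also write $\mu$ for the measure and $\bar x$ for its mean. The autocorrelation function of a map $f$ preserving $\mu$ is
\[
C(n)=\int_0^1 x\,f^{(n)}(x)\,d\mu(x)-\bar x^2 ,
\]
where $f^{(n)}$ is the $n$-th iterate. The value $C(0)$ is fixed by $\rho$. Ergodicity and mixing always refer to $\mu$.

By a \emph{complete expanding map with $N$ branches} we mean a continuous map $f$ with the following properties. It preserves $\mu$. There are points $0=z_0<\dots<z_N=1$ such that $f$ maps each $I_s=[z_{s-1},z_s]$ monotonically onto $[0,1]$. Finally, the difference quotients of $T=\mu\circ f\circ\mu^{-1}$ on each branch have modulus in $[(1-\delta)^{-1},\delta^{-1}]$ for some $\delta>0$. For $N=2$ our maps are complete unimodal maps in the sense of \cite{PSD,DPS}.

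Let $\Sigma$ be the space of sequences $\omega=\omega_0\omega_1\dots$ of symbols $1,\dots,N$, and let $\sigma$ be the shift. The cylinder of sequences beginning with a word $w$ is denoted by $[w]$. We order $\Sigma$ as itineraries are ordered. Two sequences are compared at their first difference, and the result is reversed if an odd number of even symbols precedes it. Cylinders are then intervals, and $\omega\mapsto s\omega$ is increasing for odd $s$ and decreasing for even $s$.

For $0<\delta\le1/N$ let $M_\delta$ be the set of shift invariant probability measures $\nu$ with $\nu[sw]\ge\delta\,\nu[w]$ for all symbols $s$ and all words $w$, including the empty one. This set is nonempty, convex and weakly compact. Put
\[
F_\nu(\omega)=\nu\{\omega':\omega'\le\omega\},\qquad X_\nu=\mu^{-1}\circ F_\nu .
\]
The following passage from measures to maps is well known; see for example \cite{Quas} for circle maps.

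\begin{lemma}\label{code}
For $\nu\in M_\delta$ the variable $F_\nu$ is uniformly distributed under $\nu$, and it is jointly continuous in $(\nu,\omega)$. There is a complete expanding map $f_\nu$ with $f_\nu\circ X_\nu=X_\nu\circ\sigma$ and $\mu(I_s)=\nu[s]$. Its autocorrelation function is $\Cov_\nu(X_\nu,X_\nu\circ\sigma^n)$, which is continuous in $\nu$. If $\nu$ is ergodic or mixing, so is $f_\nu$.
\end{lemma}

\begin{proof}
Invariance gives
\begin{equation}\label{ratio}
\delta\,\nu(E)\le\nu(sE)\le(1-\delta)\,\nu(E)
\end{equation}
for cylinders $E$, and hence for Borel sets. Arrange intervals $J_w$ of length $\nu[w]\le(1-\delta)^n$ in $[0,1]$ in the order of the words $w$ of length $n$. Then $F_\nu$ maps $[w]$ into $J_w$, and the endpoints of $J_w$ are continuous in $\nu$. Letting $n\to\infty$ shows that $F_\nu$ is jointly continuous, onto and uniformly distributed.

Apply (\ref{ratio}) to order intervals. It shows that $\phi_s(F_\nu(\omega))=F_\nu(s\omega)$ defines a monotone map $\phi_s$ of $[0,1]$ onto $J_s$, with difference quotients of modulus in $[\delta,1-\delta]$. The orientations alternate, so the inverses of the $\phi_s$ join to a continuous map $T$ with $T\circ F_\nu=F_\nu\circ\sigma$. Set $f_\nu=\mu^{-1}\circ T\circ\mu$. Then $(f_\nu,\mu)$ is a factor of $(\sigma,\nu)$, which gives the remaining claims.
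\end{proof}

Every $\nu\in M_\delta$ thus gives the correct density. It remains to choose $\nu$ so as to obtain the correct correlations.

\section{Construction of a map from randomly driven itineraries}

The input is a stationary process $Y=(Y_n)_{n\ge0}$, which we call the driver. We say that $f$ \emph{realizes} $Y$ if
\begin{equation}\label{goal}
C(n)=\Cov(Y_0,Y_n)\qquad\mbox{for all }n\ge1,
\end{equation}
and if, moreover, $f$ is ergodic when $Y$ is ergodic and mixing when $Y$ is mixing. We prove two theorems, writing $x_+=\max(x,0)$.

\begin{theorem}\label{multi}
Let $N\ge3$ and $0=z_0<\dots<z_N=1$. Let $Y$ be stationary with mean $\bar x$ and with values in a compact interval $K\subset(z_1,z_{N-1})$. Suppose that
\begin{equation}\label{crit}
\E(Y_0-z_{s-1})_+<\int_{z_s}^1(x-z_{s-1})\,d\mu(x),\qquad s=2,\dots,N-1 .
\end{equation}
Then $Y$ is realized by a complete expanding map with turning points $z_1,\dots,z_{N-1}$.
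\end{theorem}

\begin{theorem}\label{uni}
There is an $\varepsilon>0$, depending only on $\rho$ and given in (\ref{const}), such that every stationary $Y$ with mean zero and values in $K=[-\varepsilon,\varepsilon]$ is realized by a complete expanding unimodal map.
\end{theorem}

The idea is to generate an orbit backwards in time. Given $x_{n+1}$, we pick one of its preimages at random in such a way that the expected value of $x_n$ is $Y_n$. Then $x_n-Y_n$ is uncorrelated with the driver and with all later points of the orbit, which gives (\ref{goal}) for all lags at once. However, the preimages depend on the map, and the map depends on the resulting measure. This is the fixed point problem we have to solve. We use the Schauder-Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point.

\paragraph{Rules for choosing a preimage.}
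Let $P$ be the law of $Y$ on the space of sequences $y=(y_0,y_1,\dots)$ in $K$, and let $S$ be the shift on this space. A \emph{rule} is a family of continuous functions $p_s(\omega,y)\ge\delta$ with
\[
\sum_sp_s=1,\qquad V_p=\sup_y\sum_s\var p_s(\cdot,y)<\infty .
\]
Here $\var$ is the total variation with respect to the order of $\Sigma$. A rule is a $g$-function in the sense of Keane \cite{Keane} with a random parameter. The comparison of path laws in the next proof is in the spirit of \cite{JO}.

\begin{lemma}\label{rule}
Every rule determines probability measures $\nu_y$ on $\Sigma$ such that $\nu_y(d\omega)P(dy)$ is invariant under $\sigma\times S$ and satisfies
\begin{equation}\label{cond}
\mathrm{Prob}(\omega_0=s\mid\sigma\omega,y)=p_s(\sigma\omega,y).
\end{equation}
Given $y$, the sequence $\sigma^n\omega$ has the law $\nu_{S^ny}$. The measure $\nu^p=\int\nu_y\,dP$ lies in $M_\delta$. It depends continuously on $p$ (uniform topology) and $P$ (weak topology). If $P$ is ergodic or mixing, so is $\nu^p$.
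\end{lemma}

\begin{proof}
For continuous $h$ put
\[
\LL_yh(\omega)=\sum_sp_s(\omega,y)h(s\omega),\qquad \LL^n_y=\LL_{S^{n-1}y}\cdots\LL_y .
\]
Thus $\LL_y^nh(\omega)$ is the mean of $h(w\omega)$ over a random word $w$ of length $n$, which is built by prefixing one symbol at a time. Let $\mathcal H$ be the relative entropy between the laws of this word for two starting points $\omega,\omega'$. Any given word of length $k$ arises in the first $k$ steps with probability at most $(1-\delta)^k$. Also $\sum p_s\log(p_s/p_s')\le\sum(p_s-p_s')^2/p_s'\le\delta^{-1}\sum|p_s-p_s'|$. The chain rule for relative entropy gives
\[
\mathcal H\le\frac1\delta\sum_{k<n}(1-\delta)^k\sum_{|w|=k}\sum_s
\bigl|p_s(w\omega,S^{n-1-k}y)-p_s(w\omega',S^{n-1-k}y)\bigr| .
\]
The cylinders $[w]$ are disjoint intervals, so each inner double sum is at most $V_p$. Hence $\mathcal H\le V_p/\delta^2$. By uniform continuity of the rule and dominated convergence, $\mathcal H$ also tends to zero with the distance of $\omega$ and $\omega'$, uniformly in $n$ and $y$.

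Two laws with relative entropy $\mathcal H$ have total variation distance at most $\sqrt{\mathcal H/2}$, and they can be coupled to agree with probability at least $e^{-\mathcal H}/2$ \cite[Lemmas 2.5, 2.6]{Tsy}. By the first fact the oscillation of $\LL_y^nh$ on cylinders of length $j$ is at most some $\kappa_j$, where $\kappa_j\to0$ does not depend on $n$ or $y$. By the second, the nonincreasing numbers $D_n=\sup_y\osc\LL^n_yh$ satisfy
\[
D_{n+j}\le(1-c_0)D_n+\kappa_j,\qquad c_0=\tfrac12e^{-V_p/\delta^2}.
\]
Letting first $n$ and then $j$ tend to infinity gives $D_n\to0$.

The intervals $[\min\LL_y^nh,\max\LL_y^nh]$ are nested. They therefore shrink, uniformly in $y$, to a number $\nu_y(h)$. This defines $\nu_y$. Since $|\nu_y(h)-\LL^n_yh|\le\osc\LL^n_yh$, and $\LL^n_yh$ is continuous in $(y,p)$ for fixed $n$, so is $\nu_y(h)$. This proves the continuity of $\nu^p$. The identity $\nu_y(h)=\nu_{Sy}(\LL_yh)$ gives $\nu_y\circ\sigma^{-1}=\nu_{Sy}$ and (\ref{cond}), and hence the invariance and $\nu^p\in M_\delta$. Finally, for continuous $g,h$,
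\[
\int h\cdot g\circ\sigma^n\,d\nu^p=\int\nu_{S^ny}(g\,\LL^n_yh)\,dP=\int\nu_y(h)\,\nu_{S^ny}(g)\,dP+o(1),
\]
which transfers ergodicity and mixing from $P$ to $\nu^p$.
\end{proof}

\paragraph{Three or more branches: proof of Theorem \ref{multi}.}
Let $\pi_s=\mu(I_s)$, and let $\mu_s$ be the normalized restriction of $\mu$ to $I_s$. Call the indices $2,\dots,N-1$ interior. Choose $\delta<\min_s\pi_s$ so small that $N\delta\le1/2$, that the closed $3N\delta$-neighbourhood of $K$ lies in $(z_1,z_{N-1})$, and that (\ref{crit}) still holds after adding $4N\delta$ to its left side.

For $\nu\in M_\delta$ define trial positions $\xi(\omega)$ by
\[
\mu(\xi(\omega))=\mu(z_{s-1})+\frac{\pi_s}{\nu[s]}\,\nu\{\omega'\in[s]:\omega'\le\omega\},\qquad\omega\in[s].
\]
The function $\xi$ is monotone, is continuous in $(\nu,\omega)$, and maps $[s]$ into $I_s$. Its law under $\nu$ is $\tilde\mu=\sum_s\nu[s]\mu_s$. If $\nu[s]=\pi_s$ for all $s$, then $\xi=X_\nu$.

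Introduce a control $\alpha_s\in[0,1]$ for each interior $s$. Given $(\omega,y)$, put $x_s=\xi(s\omega)$ and $\hat x=N^{-1}\sum_sx_s$. With probability $N\delta$ choose a symbol uniformly. Otherwise proceed in three steps.
\begin{enumerate}
\item Put $y'=(y_0-N\delta\hat x)/(1-N\delta)+\zeta$, with $\zeta$ uniform on $[-\delta,\delta]$. Then $|y'-y_0|\le3N\delta$, so $x_1<y'<x_N$.
\item Form a set $\mathcal A$ which contains $1$ and $N$, and contains each interior $s$ independently with probability $\alpha_s$.
\item Find the consecutive elements $i<j$ of $\mathcal A$ with $x_i\le y'<x_j$. Choose $j$ with probability $(y'-x_i)/(x_j-x_i)$, and otherwise choose $i$.
\end{enumerate}
Let $p_s(\omega,y)\ge\delta$ be the total probability of choosing $s$. By construction
\begin{equation}\label{mean}
\sum_sp_s(\omega,y)\,\xi(s\omega)=y_0 .
\end{equation}
For fixed $\mathcal A$ and any consecutive elements $i<j$ of it, the three steps give a symbol $\ge j$ with probability $\mathrm{Prob}\{(1-U)x_i+Ux_j\le y'\}$, where $U$ is uniform on $[0,1]$. Because $\zeta$ has a bounded density, this is a Lipschitz function of $(x_1,\dots,x_N,y_0)$. Each $x_s$ is monotone in $\omega$. Hence $p$ is a rule, and it depends continuously on $(\nu,\alpha)$.

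Consider the map of $M_\delta\times[0,1]^{N-2}$ which sends $\nu$ to $\nu^p$ and sends $\alpha_s$ to the point of $[0,1]$ nearest to $\alpha_s+\pi_s-\nu[s]$. It has a fixed point. We claim that $\nu[s]=\pi_s$ there for all $s$. Note first that $\tilde\mu$ has mean $\bar x$, by (\ref{mean}).

If $\nu[s]>\pi_s$ for an interior $s$, then $\alpha_s=0$. This gives $\nu[s]=\delta<\pi_s$, a contradiction. So $\nu[s]\le\pi_s$ for all interior $s$.

Suppose that $\nu[s]<\pi_s$ for an interior $s$. Then $\alpha_s=1$. Put $\varphi(x)=(x-z_{s-1})_+$, and let $\ell$ be the affine function which agrees with $\varphi$ at the means of $\mu_1$ and $\mu_N$. Since $\varphi$ is affine on $I_1$ and on $I_N$, the difference $\varphi-\ell$ has mean zero under $\mu_1$ and $\mu_N$. By convexity it is nonpositive on the interior intervals. The measures $\tilde\mu$ and $\mu$ have the same mass and mean, so
\[
\int\varphi\,d(\tilde\mu-\mu)=\sum_{j=2}^{N-1}(\nu[j]-\pi_j)\int(\varphi-\ell)\,d\mu_j\ge0 .
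\]
On $I_s$ we have $\tilde\mu\le\mu$, and $\varphi$ vanishes to the left of $I_s$. Therefore
\begin{equation}\label{low}
\int_{z_s}^1\varphi\,d\tilde\mu\ge\int_{z_s}^1\varphi\,d\mu .
\end{equation}
On the other hand $s$ always belongs to $\mathcal A$. Step 3 can thus produce a symbol larger than $s$ only if $y'\ge x_s$. In that case $x_j>x_i\ge z_{s-1}$, and the expected value of $\varphi$ at the chosen point is $\varphi(y')$. It follows that
\[
\int_{z_s}^1\varphi\,d\tilde\mu\le N\delta+\E\varphi(y')\le4N\delta+\E\varphi(Y_0).
\]
This contradicts (\ref{low}) and the choice of $\delta$. Hence $\nu[s]=\pi_s$ for interior $s$. Equality of masses and means gives the same for $s=1,N$.

We now have $\xi=X_\nu$. Write $\xi_n=\xi\circ\sigma^n$. By (\ref{cond}) and (\ref{mean}), $\E[\xi_0\mid\sigma\omega,y]=y_0$, and therefore also $\E[\xi_n\mid y]=y_n$. For $n\ge1$ we obtain
\begin{equation}\label{cov}
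\E\,\xi_0\xi_n=\E\,y_0\xi_n=\E\,y_0y_n .
\end{equation}
By Lemmas \ref{code} and \ref{rule} the map $f_\nu$ realizes $Y$. \qed

\paragraph{Two branches: proof of Theorem \ref{uni}.}
The two preimages of a point near $1$ are both close to the position of the maximum, so their mean cannot follow the driver. We therefore impose the mean after two backward steps, and use one free parameter to correct the first lag.

Write $L,R$ for the symbols $1,2$, so that $[LL]<[LR]<[RR]<[RL]$. Put $Q=\mu^{-1}-\bar x$ and $\bar\mu=\mu(\bar x)$. The function $Q$ is continuous and strictly increasing, with $Q(\bar\mu)=0$ and $\int_0^1Q=0$.

\emph{Constants.} For $0<t<1$ exactly one interval $[\bar\mu-a_*(t),\bar\mu+b_*(t)]$ of length $t$ in $(0,1)$ gives $Q$ the integral zero. This is the pairing used to split a centred law into centred two-point laws \cite{Pin}. By the implicit function theorem $a_*$ and $b_*$ are $C^1$, with
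\[
a_*'=1-b_*'=\frac{Q(\bar\mu+b_*)}{Q(\bar\mu+b_*)-Q(\bar\mu-a_*)}\in(0,1).
\]
In particular $a_*'$ has bounded variation on compact subintervals of $(0,1)$. Define
\begin{equation}\label{const}
\begin{gathered}
\beta=\tfrac12\min(\bar\mu,1-\bar\mu),\qquad d=\min\{-Q(\beta),Q(1-\beta)\},\qquad t_0=\beta d^2/4,\\
\eta=\min\{-Q(\bar\mu-a_*(t_0)),\,Q(\bar\mu+b_*(t_0))\},\qquad
\varepsilon=\frac{\eta^2}{40}\min\{\eta,b_*(t_0)\}.
\end{gathered}
\end{equation}
Then $0<\eta\le d\le1/2$.

Choose $0<t_1<t_0$ with $Q(\bar\mu+t_1)-Q(\bar\mu-t_1)\le\varepsilon$. Let $q:[0,1/2]\to(0,1)$ be continuous, equal to $a_*'$ on $[t_1,1/2]$, and piecewise linear on $[0,t_1]$ with $\int_0^{t_1}q=a_*(t_1)$. Put
\[
a(t)=\int_0^tq,\qquad b(t)=t-a(t),\qquad v=q\,Q(\bar\mu-a)+(1-q)\,Q(\bar\mu+b).
\]
For $t\ge t_1$ we have $a=a_*$, $b=b_*$ and $v=0$. Hence $|v|\le\varepsilon$ everywhere. Both $q$ and $v$ have bounded variation. Take $\delta=\min\{\eta/2,\min q,\min(1-q)\}$.

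\emph{The rule.} Let $\nu\in M_\delta$ and $|\gamma|\le\eta/4$. Write $F=F_\nu$ and $t(\omega)=1-F(\omega)$. Invariance gives $\nu[RL]=\nu[LR]\le1/2$, so $t\le1/2$ on $[RL]$. Define centred trial positions by
\[
\begin{array}{lll}
\omega\in[RL]:&\xi(L\omega)=Q\bigl(\bar\mu-a(t(\omega))\bigr),&\xi(R\omega)=Q\bigl(\bar\mu+b(t(\omega))\bigr),
\end{array}
\]
and, for $\omega\notin[RL]$, by
\[
\xi(L\omega)=Q\bigl(\min\{F(L\omega),\bar\mu-a(t_0)\}\bigr),\quad
\xi(R\omega)=Q\bigl(\max\{F(R\omega),\bar\mu+b(t_0)\}\bigr).
\]
Put $A(\omega)=-\xi(L\omega)$ and $B(\omega)=\xi(R\omega)$. These are nonnegative with $A+B\le1$, and outside $[RL]$ both are at least $\eta$.

Let $u(\omega,y)$ be a continuous function with $|u|\le\eta/2$ which equals $v(t(\omega))$ on $[RL]$. Define the probability $p$ of the symbol $L$ by
\begin{equation}\label{pdef}
p=q(t(\omega))\quad\mbox{on }[RL],\qquad p=\frac{B-u}{A+B}\quad\mbox{elsewhere}.
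\end{equation}
Outside $[RL]$ both $p$ and $1-p$ are at least $\eta/2$. In all cases
\begin{equation}\label{one}
p\,\xi(L\omega)+(1-p)\,\xi(R\omega)=u(\omega,y).
\end{equation}
With the abbreviation $p'=p(\omega,Sy)$, we require $u$ to solve
\begin{equation}\label{ueq}
\begin{array}{lll}
\omega\in[L]:&u(L\omega,y)=v+(y_0-v)/p',&u(R\omega,y)=v,\\[2pt]
\omega\in[R]:&u(L\omega,y)=y_0-\gamma(1-p'),&u(R\omega,y)=y_0+\gamma p',
\end{array}
\end{equation}
where $v$ stands for $v(t(R\omega))$.

The right sides of (\ref{ueq}) define an operator $\Gamma$ on these functions $u$, since $\varepsilon+4\varepsilon/\eta$ and $\varepsilon+\eta/4$ are at most $\eta/2$. We have $|\partial p/\partial u|\le1/(2\eta)$. The Lipschitz constant of $\Gamma$ in the uniform norm is therefore at most $\max\{4\varepsilon/\eta^3,|\gamma|/(2\eta)\}\le1/8$. So (\ref{ueq}) has a unique solution, and it depends continuously on $(\nu,\gamma)$.

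To bound its variation, split $\Sigma$ into the six intervals $s[L]$, $s[RR]$, $s[RL]$ with $s=L,R$. On each of them $\Gamma u$ is a Lipschitz function of $u(\omega,Sy)$, with constant $1/8$, and of $A,B,q,v$, which have bounded variation. Thus
\[
\sup_y\var\Gamma u\le\tfrac14\sup_y\var u+\mathrm{const}.
\]
Iterating from the function which vanishes outside $[RL]$, we see that the solution has bounded variation, uniformly in $y$. Hence (\ref{pdef}) is a rule.

\emph{Its correlations.} Let $\E$ refer to the measure of Lemma \ref{rule}, and put $\xi_n=\xi\circ\sigma^n$. Both lines of (\ref{ueq}) give $p'u(L\omega,y)+(1-p')u(R\omega,y)=y_0$. Together with (\ref{one}) this yields $\E[\xi_0\mid\sigma^2\omega,y]=y_0$. Hence $\E\xi_0=0$, and (\ref{cov}) holds for $n\ge2$.

The error at the first lag is
\[
D=\E\,\xi_0\xi_1-\E\,y_0y_1=\E\bigl[(u(\sigma\omega,y)-y_0)\,\xi_1\bigr].
\]
Condition on $y$ and $\omega'=\sigma^2\omega$. The conditional expectation is
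\[
p'(1-p')(A+B)\bigl(u(R\omega',y)-u(L\omega',y)\bigr),
\]
with $p',A,B$ evaluated at $\omega'$. By (\ref{ueq}),
\begin{equation}\label{err}
\Bigl|D-\gamma\,\E\bigl[p'(1-p')(A+B);\ \omega'\in[R]\bigr]\Bigr|\le2\varepsilon .
\end{equation}

\emph{The fixed point.} Send $\nu$ to $\nu^p$, and send $\gamma$ to the point of $[-\eta/4,\eta/4]$ nearest to $\gamma-D$. This map is continuous and so has a fixed point. We establish three facts there.

First, $\nu[RL]\ge t_0$. The set $\{F\le\beta\}$ has measure $\beta$ and does not meet $[RL]$. Invariance gives $F(L\omega)+1-F(R\omega)=F(\omega)$. On this set we therefore have $A,B\ge d$, and so $p,1-p\ge d/2$. Consequently $\nu[L]\ge\beta d/2$ and
\[
\nu[RL]\ge\tfrac d2\min\{\beta,\nu[L]\}\ge t_0 .
\]

Second, $\xi=X_\nu-\bar x$ almost everywhere. Since $t(\omega)$ is uniformly distributed, (\ref{cond}) and (\ref{pdef}) give
\[
F(L\omega)=\nu[L]-a(t(\omega)),\qquad F(R\omega)=\nu[L]+b(t(\omega))\qquad(\omega\in[RL]).
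\]
For $\omega\notin[RL]$ the first fact gives $F(L\omega)\le\nu[L]-a(t_0)$ and $F(R\omega)\ge\nu[L]+b(t_0)$. Compare these relations with the definition of $\xi$. If $\nu[L]\ge\bar\mu$, then $\xi\le Q\circ F$ everywhere. If $\nu[L]\le\bar\mu$, then $\xi\ge Q\circ F$ everywhere. Both functions have mean zero, so they agree almost everywhere.

Third, $D=0$. We have $\nu[RR]\ge\nu[RRL]\ge b(t_0)$. On $[RR]$,
\[
p(1-p)(A+B)=\frac{(B-u)(A+u)}{A+B}\ge\frac\eta4 .
\]
If $\gamma=\pm\eta/4$, then (\ref{err}) gives $\pm D\ge\eta^2b(t_0)/16-2\varepsilon>0$. But at a fixed point $D>0$ forces $\gamma=-\eta/4$, and $D<0$ forces $\gamma=\eta/4$. Hence $D=0$.

Thus (\ref{cov}) holds for all $n\ge1$, and $f_\nu$ realizes $Y$. \qed

\section{Attainable correlations, examples and discussion}

\paragraph{All lags.}
If $f$ preserves $\mu$, then $f^{(n)}(x)$ is a stationary process with density $\rho$. The following converse is our main result.

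\begin{theorem}\label{main}
For every $\rho$ and $0<\theta<1$ there is an $N$ with the following property. For every stationary process $\Xi$ with density $\rho$, some complete expanding map with $N$ branches has
\[
C(n)=\theta\Cov(\Xi_0,\Xi_n)\qquad\mbox{for all }n\ge1 .
\]
The map is ergodic if $\Xi$ is ergodic, and mixing if $\Xi$ is mixing.
\end{theorem}

\begin{proof}
Take $Y_n=\bar x+\sqrt\theta\,(\Xi_n-\bar x)$. Its values lie in a compact subinterval $K$ of $(0,1)$, and we fix the two outer turning points on either side of $K$. Put
\[
G(z)=\int(x-z)_+\,d\mu-\E(Y_0-z)_+ .
\]
This continuous function depends only on $\rho$ and $\theta$. By convexity,
\[
G(z)\ge(1-\sqrt\theta)\Bigl[\int(x-z)_+\,d\mu-(\bar x-z)_+\Bigr]>0\qquad(0<z<1).
\]
Condition (\ref{crit}) reads
\begin{equation}\label{gap}
\int_{I_s}(x-z_{s-1})\,d\mu<G(z_{s-1}).
\end{equation}
It holds as soon as the interior intervals are short enough.
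\end{proof}

\paragraph{Drivers.}
To apply the theorems we need processes with given covariances. The following elementary constructions use random sinusoids, as in \cite{Kay}, and renewal theory. We claim no novelty for them.

By Herglotz's theorem a real positive definite sequence with $r(0)=1$ has the form $r(n)=\E\cos n\Theta$. Let $\Phi$ be a uniform angle and $H\ge0$ a bounded amplitude, with $\Theta,\Phi,H$ independent. Then
\begin{equation}\label{sin}
H\cos(n\Theta+\Phi)
\end{equation}
is stationary, with marginal $H\cos\Phi$ and covariance $\frac12\E H^2\,r(n)$.

Call $r$ \emph{damped} if $r(n)=\E\,\lambda^n\cos n\Theta$ for a random pair $(\lambda,\Theta)$ with $0\le\lambda<1$. In this case the same marginal and covariance belong to a mixing process. Start the state $(\lambda,\Theta,H,\Phi)$ in the product $\Pi$ of the laws of $(\lambda,\Theta)$, $H$ and $\Phi$. At each step replace $\Phi$ by $\Phi+\Theta$ with probability $\lambda$. Otherwise draw a new state from the law proportional to $(1-\lambda)\Pi$. This chain preserves $\Pi$. It regenerates after aperiodic times of finite mean, so it is mixing by the renewal theorem. Only paths without regeneration contribute to the covariance of $H\cos\Phi$, which is therefore $\frac12\E H^2\,r(n)$.

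If $r$ has a strictly positive, lower semicontinuous spectral density, then $r$ is damped. Indeed, such a density is a strictly increasing limit of positive trigonometric polynomials, and hence a sum of strictly positive ones. Each summand $\sum c_ne^{in\varphi}$ is the Poisson integral, with parameter $\lambda$, of $\sum c_n\lambda^{-|n|}e^{in\varphi}$. The latter polynomial is positive for $\lambda$ close to one.

Call $\rho$ \emph{circular} if it is the density of some $\bar x+H\cos\Phi$. The arcsine density of the logistic map is circular. So is the uniform density, because a coordinate of a uniform point on a sphere in three dimensions is uniformly distributed. Mixing over scales shows that every symmetric single-humped density is circular. Theorems \ref{uni} and \ref{main} now give the following statements.

\begin{corollary}\label{cor}
Let $r$ be a real positive definite sequence with $r(0)=1$.
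\begin{enumerate}
\item[(a)] For every $\rho$ and $0\le c\le\varepsilon^2/2$, a complete expanding unimodal map has $C(n)=c\,r(n)$ for all $n\ge1$.
\item[(b)] For circular $\rho$ and $0<\theta<1$, a complete expanding map has $C(n)=\theta\,C(0)r(n)$ for all $n\ge1$.
\item[(c)] If $\rho$ is circular and $r$ has a strictly positive, lower semicontinuous spectral density $\Psi$, then a mixing complete expanding map has $C(n)=C(0)r(n)$ for all $n\ge0$.
\end{enumerate}
In (a) and (b) the map can be taken mixing whenever $r$ is damped.
\end{corollary}

For (c), normalize $\Psi$ to mean one and choose $\theta<1$ with $1-\theta<\min\Psi$. Then apply (b) to the spectral density $(\Psi-1+\theta)/\theta$. In particular, every positive continuous power spectrum with the correct total power is exactly the spectrum of a mixing map with uniform density.

\paragraph{Finitely many lags.}
For the problem posed in \cite{DPS}, maps with finitely many parameters suffice. Let $\mathcal K_m\subset\mathbb R^m$ be the set of vectors $(\Cov(\Xi_0,\Xi_n))_{n=1}^m$ of stationary processes with density $\rho$. Mixtures show that $\mathcal K_m$ is convex. No map attains a vector outside it.

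\begin{theorem}\label{finite}
Every interior point $c$ of $\mathcal K_m$ equals $(C(1),\dots,C(m))$ for a mixing complete expanding map $f$ such that $\mu\circ f\circ\mu^{-1}$ is a piecewise linear Markov map. There is a unimodal map of this kind whenever the symmetric Toeplitz matrix with first row $(\varepsilon^2/2,c_1,\dots,c_m)$ is positive definite.
\end{theorem}

\begin{proof}
Choose $\theta<1$ and a simplex $\Delta\subset\theta\mathcal K_m$ with $c$ in its interior. Attach to each vertex a driver as in the proof of Theorem \ref{main}. Barycentric mixtures give driver laws $P_e$, continuous in $e\in\Delta$, whose first $m$ covariances form the vector $e$. They have a common marginal, so one choice of turning points and of $\delta$ serves for all of them.

In the unimodal case choose $\Delta$ within the open set of vectors with positive definite Toeplitz matrix. Each first row extends to a positive definite sequence by the Carath\'eodory-Toeplitz theorem. We use (\ref{sin}) with $H=\varepsilon$ at the vertices.

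For $\nu\in M_\delta$ let $\mathbf C(\nu)$ be the vector of the first $m$ correlations of $f_\nu$. Let $\nu^{(k)}$ be the Markov measure of order $k$ which agrees with $\nu$ on cylinders of length $k+1$. For words of length at least $k$,
\[
\nu^{(k)}[sw]=\nu^{(k)}[w]\;\nu[sw_0\dots w_{k-1}]\,/\,\nu[w_0\dots w_{k-1}] .
\]
Thus $\nu^{(k)}$ lies in $M_\delta$, is mixing, and is continuous in $\nu$. Its inverse branches $\phi_s$ are affine on the intervals $J_w$ with $|w|=k$.

Since $\mathbf C$ is uniformly continuous, $\mathbf C(\nu)-\mathbf C(\nu^{(k)})\to0$ uniformly on $M_\delta$. Fix $k$ so large that $c+\mathbf C(\nu)-\mathbf C(\nu^{(k)})$ always lies in $\Delta$. Add the coordinate $e\in\Delta$ to the fixed point problem of section 3, with driver law $P_e$, and send $e$ to this vector. At a fixed point the arguments of section 3 give $\mathbf C(\nu)=e$. Hence $\mathbf C(\nu^{(k)})=c$.
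\end{proof}

The existence problem for finitely many lags is thereby settled for all data off the boundary of $\mathcal K_m$. For circular densities the interior of $\mathcal K_m$ is described by positive definiteness of the Toeplitz matrix of $C(0),\dots,C(m)$.

\paragraph{Examples.}
The following cases cover the types of behaviour studied in \cite{DPS}. All the maps are mixing, and the correlations are exact at every lag.

\begin{itemize}
\item \emph{Exponential or power-law decay, any density.} Let $r$ be convex and decrease to zero, with $r(0)=1$ and $2r(1)-r(2)<1$. Examples are $\lambda^n$ with $0<\lambda<1$ and $(1+n)^{-\alpha}$ with any $\alpha>0$. Choose $\theta$ with $2r(1)-r(2)<\theta<1$. The sequence $r_1(0)=1$, $r_1(n)=r(n)/\theta$ is still convex. Cut time into stationary renewal blocks, where the length $k$ has probability proportional to $r_1(k-1)-2r_1(k)+r_1(k+1)$. On each block hold an independent value drawn from $\mu$. This process is mixing, since the length one has positive probability, and its covariance is $C(0)r_1(n)$. Theorem \ref{main} gives $C(n)=C(0)r(n)$ with no loss of amplitude.

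\item \emph{Oscillatory decay, density $\rho=1/(2\sqrt x)$.} Here $\bar x=1/3$. Take $N=3$, $z_1=0.2$, $z_2=0.49$, and a driver with marginal $\bar x+\frac18\cos\Phi$. Condition (\ref{crit}) reads $2/15<0.159$. Three branches therefore give $C(n)=\lambda^n\cos(n\Theta)/128$, $n\ge1$, for any $\Theta$ and $0\le\lambda<1$.

\item \emph{Uniform density, four branches.} Take a constant $H<1/4$ and the turning points $z,\frac12,1-z$ with $\frac14<z<\frac12-H$. The two conditions (\ref{crit}) are $\frac12-z<\frac38-\frac z2$ and $H/\pi<z(1-z)/2$, and both hold. So four branches attain $C(n)=\theta r(n)/12$, $n\ge1$, for every damped $r$ and every $\theta=6H^2<3/8$.

\item \emph{Uniform density, decay exponent $5/2$.} The sequence $(1+n)^{-5/2}$ is a mixture of sequences $\lambda^n$ with $0<\lambda<1$. Its spectral density is therefore smallest at the frequency $\pi$, where it exceeds $1-2^{-3/2}>5/8$. By the preceding example and the argument for Corollary \ref{cor}(c), a map with four branches has $C(n)=(1+n)^{-5/2}/12$ for all $n\ge0$.
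\end{itemize}

\paragraph{The number of branches.}
Finally we show that the factor $\theta$ cannot be removed from Theorem \ref{main}, and that some restriction of the amplitude is unavoidable for unimodal maps. A complete map with $N$ branches has total variation $N$.

\begin{theorem}\label{sharp}
Let $\rho=1$ and $0<\theta<1$. Theorem \ref{main} holds with
\[
N\le\frac{13}{\sqrt{1-\theta}} .
\]
Conversely, any map preserving Lebesgue measure with $C(n)=\frac\theta{12}\cos\frac{3n}2$ for all $n\ge1$ has total variation
\[
V\ge\frac1{24\sqrt{1-\theta}} .
\]
\end{theorem}

\begin{proof}
Put $a=(1-\sqrt\theta)/2\ge(1-\theta)/4$, so that $Y_0$ is uniform on $[a,1-a]$. On this interval
\[
2G(z)=\frac{2az(1-z)-a^2}{1-2a}\ge\frac{az(1-z)}{1-a}.
\]
Hence $2G(z)>az(1-z)$ on a slightly larger interval $[z_1,z_{N-1}]$. Write $z=\sin^2\varphi$ with $0<\varphi<\pi/2$. We may assume $\sin2\varphi\ge\sqrt a$ on this interval. Divide it into equal steps $h\le\sqrt a/3$ in $\varphi$. With $z=z_{s-1}$ we get
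\[
|I_s|=\sin(2\varphi+h)\sin h\le\tfrac43h\sin2\varphi\le\tfrac89\sqrt{az(1-z)} .
\]
So $|I_s|^2/2<G(z_{s-1})$, which is (\ref{gap}). The number of branches needed is at most $3+3\pi/(2\sqrt a)\le13/\sqrt{1-\theta}$.

For the converse we may assume $\theta\ge0.99$, since $V\ge1$ in any case. Put $\Theta=3/2$ and $\tau^2=(1-\theta)/12$, and let $\|\cdot\|$ be the $L^2$ norm. By the mean ergodic theorem the limit
\[
Z=\lim_{n\to\infty}\frac2n\sum_{k<n}e^{-ik\Theta}\bigl(f^{(k)}-\tfrac12\bigr)
\]
exists and satisfies $Z\circ f=e^{i\Theta}Z$. Its real part is the orthogonal projection of $x-\frac12$ on the eigenspaces for $e^{\pm i\Theta}$. The prescribed correlations give
\[
\|\mathrm{Re}\,Z\|^2=\theta/12,\qquad
\|x-\tfrac12-\mathrm{Re}\,Z\|=\|f-\tfrac12-\mathrm{Re}(e^{i\Theta}Z)\|=\tau .
\]
The law of $Z$ is invariant under an irrational rotation. It is therefore invariant under all rotations and under complex conjugation. So there is a pair of uniform variables $X,X'$ with $Z(X')=\overline{Z(X)}$. They satisfy
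\[
\|X-X'\|\le2\tau,\qquad\|f(X)-f(X')\|\ge2\sqrt{\theta/12}\,\sin\Theta-2\tau>\tfrac12 .
\]
For every $h>0$, on the other hand,
\[
\|f(X)-f(X')\|^2\le\mathrm{Prob}(|X-X'|>h)+\int_0^1\osc_{[x-h,x+h]}f\,dx\le\frac{4\tau^2}{h^2}+2hV .
\]
The choice $h=(4\tau^2/V)^{1/3}$ gives $1/4<3(4\tau^2V^2)^{1/3}$, that is, $(1-\theta)V^2>1/576$.
\end{proof}

The obstruction already appears for decaying data and finitely many lags. Fix $V$ below the bound of Theorem \ref{sharp}. Then for some $m$ and $\lambda<1$, no Lebesgue preserving map of variation at most $V$ has $C(n)=\frac\theta{12}\lambda^n\cos\frac{3n}2$ for $1\le n\le m$. Otherwise we could let $\lambda\to1$ and $m\to\infty$ and extract a pointwise limit of such maps by Helly's theorem. The limit preserves Lebesgue measure and has variation at most $V$. The isometries $g\mapsto g\circ f$ converge strongly in $L^2$, so each $C(n)$ converges, in contradiction to the theorem. By Corollary \ref{cor}(b) the same data are attained by a mixing map with more branches.

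\section{Summary}

We have shown that a density and a complete autocorrelation function can be realized together, and exactly, by a continuous one-dimensional chaotic map. Up to a factor arbitrarily close to one, such maps produce every autocorrelation function that a stationary process with the same density can have. For the uniform density the number of branches needed grows like $(1-\theta)^{-1/2}$. Finitely many lags in the interior of the feasible set are attained by conjugates of piecewise linear Markov maps. Complete unimodal maps attain every positive definite sequence at small amplitude.

These are existence results, and we have not proved that iterating the fixed point equations converges. The branches are bi-Lipschitz in the coordinate $\mu(x)$ but need not be smooth. The unimodal constant (\ref{const}) has not been optimized and is very small, about $2\cdot10^{-10}$ for the uniform density. Our general results at sizeable amplitudes therefore use three or more branches, and the optimal amplitude for unimodal maps remains open.

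\end{document}
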